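# A short, classification-free proof of the characterization of Mok embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Upmeier, Wang and Zhang proved that a Bergman isometry from the ball into an irreducible bounded symmetric domain is a Mok embedding if and only if its second fundamental form at the origin has a null vector. Their proof treats the six families of domains separately. We give a short proof for all domains at once. A single Jordan identity replaces the case analysis, and the same identity yields a linear equation that determines the map.

## 1. Introduction

Let $\Omega$ be an irreducible bounded symmetric domain of any rank and of genus $p$, realized as the unit ball of a Hermitian Jordan triple $Z$. The notation is recalled in §2. As in [UWZ], let $\mathbb B$ be the unit ball of $\mathbb C^d$ with $d=p-1$. The remark in §5 shows that this choice of $d$ loses nothing.

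A minimal tripotent $c$ gives a Peirce decomposition $Z=\mathbb Cc\oplus Z_1\oplus Z_0$. On the unit ball of the $d$-dimensional space $\mathbb Cc\oplus Z_1$, define
$$G_c(uc+v)=uc+v+\frac{Q_vc}{1+u}\qquad(u\in\mathbb C,\ v\in Z_1).$$
Following [UWZ], a holomorphic isometry $F:\mathbb B\to\Omega$ is a *Mok embedding* if $F=G_c\circ L$ for some minimal tripotent $c$ and some unitary map $L:\mathbb C^d\to\mathbb Cc\oplus Z_1$.

**Theorem** ([UWZ, Theorem 3.5]). *Let $F:\mathbb B\to\Omega$ be a holomorphic isometry for the Bergman metrics, with $F(0)=0$. Then $F$ is a Mok embedding if and only if there is a unit vector $e\in\mathbb C^d$ with $F''(0)(e,\cdot)=0$.*

Here $F''(0)$ is the second fundamental form of $F(\mathbb B)$ at $0$.

### Previous work

Mok [M] discovered these embeddings. The formula for $G_c$ and the theorem are due to Upmeier, Wang and Zhang. They first prove that $G_c$ is an isometry. They then show that $F$ has the same 2-jet as a Mok embedding, and match the higher jets by induction. The central step, [UWZ, Lemma 3.10], is proved separately for spin factors, for symmetric, rectangular and skew-symmetric matrices, and for each of the two exceptional triples. It uses grids and the multiplication table of the split octonions.

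The strongest later result is due to Yang [Y] and to Ding and Yuan [DY]. If $\Omega$ has rank at least two and is not a Lie ball, then every holomorphic isometry $\mathbb B\to\Omega$ is equivalent to a Mok embedding. Ding and Yuan prove this for the three matrix families and rely on [Y] for the exceptional domains. They use boundary rescaling and a type-by-type study of tangent planes. Their final step, which corresponds to the theorem above for the matrix families, recovers the map from its tangent space by means of the Bergman kernel identity. Approaches to that step through Schubert rigidity and through varieties of minimal rational tangents are discussed in [DY, §1]. Lie balls admit further isometries, which are classified in [CM, UWZ, XY].

### What is new

The contribution is the proof. It treats all irreducible domains by one argument, including the Lie balls and the exceptional domains. I know of no earlier proof of the full theorem that avoids their classification. The argument uses no coordinates, grids, induction on jets or boundary theory. It also does not need to know that $G_c$ is an isometry.

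The new ingredient is Lemma 1, which is applied twice. Applied to $c$, it turns the isometry condition into the linear equation (7) for the entire nonlinear part of $F$. Applied to a value of the second fundamental form, it replaces all the cases of [UWZ, Lemma 3.10].

The remaining ideas are known, and are proved here as needed. The functional equation (5) and the Gram matrix argument go back to Calabi [C]. Comparing coefficients in (5) is the method of [CM, UWZ, DY]. Step 2 below is a short form of [UWZ, Lemma 3.6]. The use of the coefficient of bidegree $(3,3)$ in Step 4 comes from [UWZ, Lemma 3.9]; see also [DY, §2].

## 2. Standard background

We use the following general facts about $Z$, for which see [L] and [FK]. None of them concerns isometric embeddings.

**The triple product.** The product $\{x,y,z\}=D(x,y)z$ is symmetric and bilinear in $x,z$, and antilinear in $y$. Put $Q_xy=\frac12\{x,y,x\}$. For matrices, $Q_xy=xy^*x$. One of the basic identities valid in every Jordan triple is
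$$2Q_xQ_y=D(x,y)^2-D(x,Q_yx).\tag{1}$$
The inner product $\langle x,y\rangle=\frac1p\operatorname{tr}D(x,y)$ satisfies $D(x,y)^*=D(y,x)$ and $D(x,x)\ge0$. In particular, $\langle a,Q_yb\rangle=\frac12\langle\{b,y,a\},y\rangle$ is symmetric in $a$ and $b$. Since $\Omega$ is irreducible, the identity component $K$ of $\operatorname{Aut}(Z)$ acts irreducibly on $Z$.

**Peirce decomposition.** An element $c$ is a *tripotent* if $Q_cc=c$. In that case $Z=Z_2\oplus Z_1\oplus Z_0$ orthogonally, where $Z_j$ is the $j$-eigenspace of $D(c,c)$. We have
$$\{Z_i,Z_j,Z_k\}\subset Z_{i-j+k},\qquad\text{where } Z_j=0\text{ for }j\notin\{0,1,2\}.$$
A nonzero tripotent $c$ is *minimal* if $Z_2=\mathbb Cc$, or equivalently if $|c|=1$. Then $p=\operatorname{tr}D(c,c)=2+\dim Z_1$.

**Spectral decomposition and the Bergman kernel.** Every $x\in Z$ can be written as $x=\sum s_ie_i$. Here $s_i\ge0$, and the $e_i$ are orthonormal minimal tripotents with $D(e_i,e_j)=0$ for $i\ne j$. The Bergman kernel of $\Omega$ is a constant multiple of $\Delta^{-p}$, where $\Delta(x,y)$ is the polynomial in $x,\bar y$ with $\Delta(x,x)=\prod(1-s_i^2)$. Thus
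$$\Delta(x,y)=1-\langle x,y\rangle+\Delta_2(x,y)-\Delta_3(x,y)+\cdots,$$
where $\Delta_k$ has bidegree $(k,k)$, and $\Delta_k(x,x)$ is the $k$-th elementary symmetric function of the $s_i^2$. In particular,
$$2\Delta_2(x,y)=\langle x,y\rangle^2-\langle x,Q_yx\rangle,\tag{2}$$
because both sides are polynomials in $x,\bar y$ that equal $(\sum s_i^2)^2-\sum s_i^4$ when $y=x$.

The kernel $\Delta_2$ is positive semidefinite, by the Faraut–Korányi expansion of $\Delta^{-\nu}$ at $\nu=-1$ [FK]. That is,
$$\Delta_2(x,y)=\langle M(x),M(y)\rangle$$
for a homogeneous quadratic map $M$ from $Z$ to a Hermitian vector space. For rectangular matrices, $M(x)$ is the vector of $2\times2$ minors of $x$.

Put $M(x,x')=M(x+x')-M(x)-M(x')$. Polarizing (2) gives
$$\langle M(x,x'),M(y,y')\rangle=\big\langle\,\langle x,y\rangle x'+\langle x',y\rangle x-\{x,y,x'\},\ y'\,\big\rangle.$$
Consequently,
$$M(x,x')=0\quad\Longrightarrow\quad\{x,y,x'\}=\langle x,y\rangle x'+\langle x',y\rangle x\quad\text{for all }y\in Z.\tag{3}$$

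## 3. Two lemmas

Fix a minimal tripotent $c$. For $v\in Z_1$, put $q(v)=Q_vc\in Z_0$. For $v,y\in Z_1$ we have $\{v,y,c\}\in Z_2=\mathbb Cc$ and $\langle\{c,y,v\},c\rangle=\langle v,\{y,c,c\}\rangle=\langle v,y\rangle$. Hence
$$\{v,y,c\}=\langle v,y\rangle c.\tag{4}$$

The key observation is that the right sides of (1) and (2) have the same form.

**Lemma 1.** *Let $v\in Z_1$ and $\xi\in Z$. If $\{v,y,\xi\}=\langle v,y\rangle\xi$ for all $y\in Z_1$, then*
$$Q_vQ_y\xi=\Delta_2(v,y)\,\xi\qquad\text{for all }y\in Z_1.$$

*Proof.* Both $y$ and $Q_yv$ lie in $Z_1$. So (1) gives $2Q_vQ_y\xi=\big(\langle v,y\rangle^2-\langle v,Q_yv\rangle\big)\xi$. Now use (2). ∎

**Lemma 2.** *Let $u\in\mathbb C$, $v,y\in Z_1$ and $w\in Z_0$. Then:*

(a) $\Delta_2(uc+v+w,\,y)=\langle q(v)-uw,\ q(y)\rangle$.

(b) $\Delta_3(v,v)=0$.

(c) *The set $q(Z_1)$ spans $Z_0$.*

*Proof.* (a) Put $x=uc+v+w$. Since $Q_y$ maps $Z_j$ into $Z_{2-j}$, we have $\langle x,Q_yx\rangle=\langle v,Q_yv\rangle+2u\langle w,q(y)\rangle$. So (2) gives $\Delta_2(x,y)=\Delta_2(v,y)-u\langle w,q(y)\rangle$. By (4), Lemma 1 applies to $\xi=c$, and it gives
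$$\Delta_2(v,y)=\langle Q_vQ_yc,c\rangle=\langle Q_vc,Q_yc\rangle=\langle q(v),q(y)\rangle.$$

(b) Write $v=\sum_{i=1}^m s_ie_i$ with all $s_i>0$. By interpolation, the tripotent $f=\sum_{i=1}^m e_i$ is a linear combination of the vectors $Q_v^nv=\sum s_i^{2n+1}e_i$. These lie in $Z_1$, so $f\in Z_1$. By (4), $D(f,f)c=mc$. The eigenvalues of $D(f,f)$ are at most $2$, so $m\le2$ and $\Delta_3(v,v)=0$.

(c) Let $w\in Z_0$ be orthogonal to $q(Z_1)$, and let $x\in Kc$. Since $x$ is a minimal tripotent, its Peirce rules give $Q_xc=\langle x,c\rangle x$. The Peirce rules for $c$ show that the $Z_0$-component of $Q_xc$ is $q(x_1)$, where $x_1$ is the $Z_1$-component of $x$. Hence $\langle x,c\rangle\langle x,w\rangle=0$. So the real-analytic function $k\mapsto\langle kc,w\rangle$ vanishes near the identity, and therefore on all of the connected group $K$. Since $Kc$ spans $Z$, we get $w=0$. ∎

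## 4. Proof of the theorem

The quadratic part of $G_c(uc+v)$ is $q(v)$, which does not involve $u$. So a Mok embedding $G_c\circ L$ has the null vector $e=L^{-1}c$.

Conversely, suppose that $F''(0)(e,\cdot)=0$ for a unit vector $e$.

**Step 1. The functional equation.** Since $F$ is an isometry and $d+1=p$, the function $\log\Delta(F(z),F(z))-\log(1-|z|^2)$ is pluriharmonic. Its Taylor series at $0$ has no purely holomorphic or antiholomorphic terms, because $F(0)=0$. So it vanishes, and polarization gives
$$\Delta(F(z),F(y))=1-\langle z,y\rangle\qquad(z,y\in\mathbb B).\tag{5}$$

The terms of degree one in $\bar y$ give $\langle F(z),F'(0)y\rangle=\langle z,y\rangle$. Hence $F'(0)$ is isometric, and we use it to identify $\mathbb C^d$ with a subspace $V\subset Z$. The same equation then says that
$$F(z)=z+H(z),\qquad H(z)\in V^\perp,\qquad H(z)=A(z)+O(|z|^3),$$
where $A(z)=\frac12F''(0)(z,z)$. The terms of degree two in $\bar y$ in (5) give
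$$\langle H(z),A(y)\rangle=\Delta_2(F(z),y)\qquad(z\in\mathbb B,\ y\in V).\tag{6}$$

**Step 2. The tangent space.** The part of (6) that is quadratic in $z$ is $\langle A(z),A(y)\rangle=\langle M(z),M(y)\rangle$. By polarization, $|F''(0)(z,z')|=|M(z,z')|$ for $z,z'\in V$. So the unit vector $c\in V$ corresponding to $e$ satisfies $M(c,z)=0$ for all $z\in V$. By (3),
$$\{c,c,z\}=z+\langle z,c\rangle c\qquad(z\in V).$$
Taking $z=c$ shows that $c$ is a tripotent, and it is minimal because $|c|=1$. Taking $z\perp c$ shows that $V\subset\mathbb Cc\oplus Z_1$. Both spaces have dimension $p-1$, so
$$V=\mathbb Cc\oplus Z_1,\qquad V^\perp=Z_0.$$

**Step 3. A linear equation for $H$.** For $z=uc+v\in\mathbb B$ and $y\in Z_1$, Lemma 2(a) turns (6) into
$$\langle H(z),A(y)\rangle=\langle q(v)-uH(z),\ q(y)\rangle.$$
Setting $u=0$ and taking quadratic terms in $v$ gives $\langle A(v),A(y)\rangle=\langle q(v),q(y)\rangle$. The vectors $q(y)$ span $Z_0$ by Lemma 2(c), and the vectors $A(y)$ lie in $Z_0$. So there is a unitary operator $U$ on $Z_0$ with $A(y)=Uq(y)$ for all $y\in Z_1$. Substituting this above and using Lemma 2(c) again, we obtain
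$$(U^*+u)\,H(uc+v)=q(v).\tag{7}$$

**Step 4. The operator $U$ is a scalar.** Fix $v\in Z_1$ and put $w=Uq(v)$. By (7), $F(tv)=tv+t^2w$ for small $t\in\mathbb C$. Thus
$$\Delta(tv+t^2w,\ tv+t^2w)=1-|t|^2|v|^2.$$
Only $\Delta_2$ and $\Delta_3$ can contribute to the coefficient of $t^3\bar t^{\,3}$. Since $M(tv+t^2w)=t^2M(v)+t^3M(v,w)+t^4M(w)$, this coefficient gives
$$|M(v,w)|^2-\Delta_3(v,v)=0.$$
By Lemma 2(b), $M(v,w)=0$. Since $w\perp Z_1$, (3) gives $\{v,y,w\}=\langle v,y\rangle w$ for all $y\in Z_1$.

So Lemma 1 applies to $\xi=w$. Taking $y=v$, and using Lemma 2(a) and $Q_vw\in Z_2=\mathbb Cc$, we find
$$|q(v)|^2\,Uq(v)=\Delta_2(v,v)\,w=Q_vQ_vw\in\mathbb C\,q(v).$$
Thus every nonzero $q(v)$ is an eigenvector of $U$.

If $Z_0\neq0$, it follows that $Z_1$ is the union of the finitely many algebraic sets $\{v:Uq(v)=\lambda q(v)\}$, where $\lambda$ runs over the eigenvalues of $U$. One of these sets must be all of $Z_1$. By Lemma 2(c), $U=\lambda I$ with $|\lambda|=1$. If $Z_0=0$, the same holds trivially with $\lambda=1$.

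**Conclusion.** The minimal tripotent $c'=\bar\lambda c$ has the same Peirce spaces as $c$. With $u'=\lambda u$ we have $uc=u'c'$ and $Q_vc'=\lambda q(v)$. So (7) gives
$$F(u'c'+v)=u'c'+v+\frac{q(v)}{\bar\lambda+u}=u'c'+v+\frac{Q_vc'}{1+u'}=G_{c'}(u'c'+v).$$
Hence $F$ is a Mok embedding. ∎

## 5. Remark on the dimension

For the unrescaled Bergman metrics, the convention $d=p-1$ follows from either condition in the theorem. For a Mok embedding it holds by definition.

Suppose instead that $d$ is arbitrary and that $F''(0)$ has a null vector. Put $\kappa=(d+1)/p$. After $\mathbb C^d$ is identified with $V\subset Z$ by means of $F'(0)$, the right side of (5) becomes $(1-\langle z,y\rangle/\kappa)^\kappa$. The terms of bidegree $(2,2)$ then give
$$2\langle A(z),A(y)\rangle=\kappa^{-1}\langle z,y\rangle^2-\langle z,Q_yz\rangle.$$
Let $c\in V$ be a null vector with $|c|=1$. Polarization shows that the compression of $\kappa D(c,c)$ to $V$ is $z\mapsto z+\langle z,c\rangle c$. So the compression of $D(c,c)$ has trace $(d+1)/\kappa=p$, which is the full trace of $D(c,c)$. Since $D(c,c)\ge0$, it vanishes on $V^\perp$ and preserves $V$. The $2$-eigenspace of $\kappa D(c,c)$ is therefore exactly $\mathbb Cc$. Thus $\sqrt\kappa\,c$ is a minimal tripotent, which forces $\kappa=1$.

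## References

[C] E. Calabi, *Isometric imbedding of complex manifolds*, Ann. of Math. 58 (1953), 1–23.

[CM] S. T. Chan and N. Mok, *Holomorphic isometries of $\mathbb B^m$ into bounded symmetric domains arising from linear sections of minimal embeddings of their compact duals*, Math. Z. 286 (2017), 679–700.

[DY] C. Ding and Y. Yuan, *On Mok's uniqueness problem of holomorphic isometries from complex unit balls of maximal dimension into classical domains*, arXiv:2610.15637 (2026).

[FK] J. Faraut and A. Korányi, *Function spaces and reproducing kernels on bounded symmetric domains*, J. Funct. Anal. 88 (1990), 64–89.

[L] O. Loos, *Bounded Symmetric Domains and Jordan Pairs*, Lecture notes, University of California, Irvine, 1977.

[M] N. Mok, *Holomorphic isometries of the complex unit ball into irreducible bounded symmetric domains*, Proc. Amer. Math. Soc. 144 (2016), 4515–4525.

[UWZ] H. Upmeier, K. Wang and G. Zhang, *Holomorphic isometries from the unit ball into symmetric domains*, Int. Math. Res. Not. (2019); arXiv:1603.03639. Numbering follows the preprint, whose introduction is Section 0.

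[XY] M. Xiao and Y. Yuan, *Holomorphic maps from the complex unit ball to Type IV classical domains*, arXiv:1606.04806.

[Y] X. Yang, *Some rigidity results about holomorphic isometric embeddings from complex unit balls into bounded symmetric domains*, Ph.D. thesis, 2017. Cited as reported in [DY].
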